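\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{{\bf R}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\begin{document}

\title{\bf A short proof of polynomial bounds for rough solutions of the 1-dimensional Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Solutions of the Zakharov system on the line with data in $H^s\times H^{s-1}\times H^{s-1}$, $1/2<s<1$,
are shown to be global and to grow at most polynomially. This contains Pecher's theorem for $s>5/6$.
Apart from the standard local theory, the proof needs only Sobolev inequalities and one identity for a
modified energy defined by the resolvent of $-\partial_x^2+n(t)$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}
We study Zakharov's model \cite{Z} for Langmuir waves in one space dimension,
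\begin{gather}
iu_t+u_{xx}=nu, \label{1}\\
n_{tt}-n_{xx}=(|u|^2)_{xx}, \label{2}\\
u(0)=u_0,\qquad n(0)=n_0,\qquad n_t(0)=n_1, \label{3}
\end{gather}
with complex $u$ and real $n$. Put $A:=-\partial_x^2$. For $1/2<s<1$ and
$(u_0,n_0,A^{-1/2}n_1)\in H^s\times H^{s-1}\times H^{s-1}$ we show that there is a unique global solution,
and that its norm in this space is at most $C(1+t)^{\frac{2(1-s)}{2s-1}}$. The precise statement is
Theorem \ref{T}. For such data the energy
$$ \|u_x\|^2+\int n|u|^2\,dx+\frac12\big(\|n\|^2+\|A^{-1/2}n_t\|^2\big) $$
is in general not defined.

The local theory is due to Ginibre, Tsutsumi and Velo \cite{GTV}. Pecher obtained global solutions below
the energy space, first for $s>9/10$ and wave data in $L^2$ \cite{P1}, and then for the data above with
$s>5/6$ and growth exponent $\frac{2(1-s)}{6s-5}+$ \cite{P2}. The second paper applies the I-method of
\cite{CKSTT}. It needs a quantitative local theory for the smoothed system, bilinear Strichartz estimates,
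and a case by case analysis of trilinear and quadrilinear space-time integrals. Colliander, Holmer and
Tzirakis \cite{CHT} later proved global well-posedness for
$(u_0,n_0,n_1)\in L^2\times H^{-1/2}\times H^{-3/2}$ from mass conservation and sharp estimates in Bourgain
spaces. Their bound concerns weaker norms and is exponential in time, so it does not give the growth
estimate of \cite{P2}.

The idea of the present proof is to smooth $u$ with an operator which depends on the solution, namely
$w=\kappa^2(\kappa^2+A+n)^{-1}u$ with $\kappa$ large. This operator commutes with the generator $A+n$ of
(\ref{1}), so the corresponding modified energy changes only through the wave equation. Its time derivative
is an explicit expression, (\ref{id}) below, and at each fixed time this expression is smaller than the
modified energy by a factor $\kappa^{\frac12-s}$. Gronwall's lemma then does the rest. The a priori bound
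uses no dispersive estimate, no frequency decomposition and no iteration over short time intervals. Nothing
from \cite{P2} or \cite{CHT} is used.

Several ingredients have predecessors. Almost conserved energies with a large frequency parameter are the
basis of the I-method. The cubic term of our energy has a divided difference as its multiplier, of the kind
used for the two-dimensional Zakharov system by Fang, Pecher and Zhong \cite{FPZ} and refined by Kishimoto
\cite{K}. Wang \cite{W} adds quartic and quintic corrections in that setting; here the resolvent produces
terms of all orders at once. Resolvents at $-\kappa^2$, norms adapted to $\kappa$, and the recovery of
Sobolev norms by an integration over $\kappa$ are borrowed from the work of Killip, Visan and Zhang
\cite{KVZ} on integrable equations; see also \cite{KT}. The minimum in Lemma \ref{L1} is the Moreau--Yosida
regularization \cite{M} of a quadratic form.

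Section 1 recalls the local theory and Section 2 contains two elementary lemmas on the resolvent. The
modified energy is estimated in Section 3, and the theorem is stated and proved in Section 4.

We fix $1/2<s<1$ throughout. Constants $c$ depend only on $s$. We write $\|\cdot\|$ for the norm of
$L^2(\R)$ and $\la f,g\ra:={\rm Re}\int f\bar g\,dx$, extended to $H^{-\sigma}\times H^{\sigma}$. For
$\kappa\ge1$ let
$$ \|f\|_{\sigma,\kappa}^2:=\int(\kappa^2+\xi^2)^{\sigma}|\widehat f(\xi)|^2\,d\xi , $$
so that $\kappa=1$ gives the norm of $H^\sigma$. Clearly
\begin{equation}\label{mon}
\|f\|_{\sigma,\kappa}\le\kappa^{\sigma-\sigma'}\|f\|_{\sigma',\kappa}\qquad\mbox{for }\sigma\le\sigma' .
\end{equation}
Moreover
\begin{equation}\label{prod}
\|f\|_{L^\infty}\le c\kappa^{\frac12-s}\|f\|_{s,\kappa},\qquad
\|fh\|_{s-1,\kappa}\le c\kappa^{\frac12-s}\|f\|_{s,\kappa}\|h\|_{s-1,\kappa}.
\end{equation}
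For $\kappa=1$ these are standard: $H^s\subset L^\infty$ is an algebra, so it acts by multiplication on
$H^{-s}$ by duality, and on $H^{s-1}$ by interpolation. The general case follows from
$\|f(\kappa\,\cdot)\|_{\sigma,\kappa}=\kappa^{\sigma-\frac12}\|f\|_{H^\sigma}$. All products with $n$ are
understood in the sense of (\ref{prod}), and the usual rules for them hold by density.

Bourgain spaces occur only in the description of the solution class. The space $X^{m,b}$ has the norm
$\|(1+|\xi|)^m(1+|\tau+\xi^2|)^b\widehat f(\xi,\tau)\|_{L^2_{\xi\tau}}$, and $X^{m,b}_\pm$ is defined with
$\pm|\xi|$ in place of $\xi^2$. We put $\widetilde X^{m,b}:=X^{m,b}_++X^{m,b}_-$; this sum does not change if
$\pm|\xi|$ is replaced by $\pm\xi$. The restrictions to a time interval are denoted by $X^{m,b}[0,T]$ etc.

\section{Local existence}
The only result on the Zakharov system that we quote is the local theory of \cite{GTV}, on which \cite{P2}
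is also based. See Holmer \cite[Theorem 1.1 and Section 2]{H} for an account of the one-dimensional case.
Part (c) below is the combination of Lemmas 4.5 and 2.2 of \cite{GTV}.

\begin{prop}[Ginibre, Tsutsumi, Velo]\label{P1}\mbox{}\\
(a) For every $\rho>0$ there is $\delta>0$ such that, if
$\|u_0\|_{H^s}+\|n_0\|_{H^{s-1}}+\|n_1\|_{H^{s-2}}\le\rho$, then (\ref{1})--(\ref{3}) has a solution with
$$ u\in X^{s,\frac12}[0,\delta],\qquad (u,n,n_t)\in C^0([0,\delta],H^s\times H^{s-1}\times H^{s-2}). $$
(b) For given data there is at most one solution on an interval $[0,T]$ with
$u\in X^{s,\frac12}[0,T]\cap C^0([0,T],H^s)$.\\
(c) If $u\in X^{s,\frac12}[0,T]$ and $n\in\widetilde X^{s-1,\frac12}[0,T]$, then the Duhamel integral
$\int_0^te^{-i(t-t')A}(nu)(t')\,dt'$ belongs to $C^0([0,T],H^s)$.
\end{prop}

Take such a solution on $[0,T]$ and assume $A^{-1/2}n_1\in H^{s-1}$. Solving the linear wave equation
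(\ref{2}) we find $n=\frac12(n_++n_-)$ and $A^{-1/2}n_t=\frac1{2i}(n_+-n_-)$, where
$$ e^{\pm itA^{1/2}}n_\pm(t)=n_0\pm iA^{-1/2}n_1\mp i\int_0^te^{\pm it'A^{1/2}}A^{1/2}|u(t')|^2\,dt' . $$
Since $H^s$ is an algebra, the right side is in $C^1([0,T],H^{s-1})$. Therefore
\begin{equation}\label{wave}
n,\ A^{-1/2}n_t\ \in\ \widetilde X^{s-1,1}[0,T]\cap C^0([0,T],H^{s-1}).
\end{equation}
Define the real distribution $v$ by $\widehat v=i\,{\rm sgn}(\xi)\,(A^{-1/2}n_t)^{\wedge}$. It has the same
Sobolev norms as $A^{-1/2}n_t$, and the system becomes
\begin{equation}\label{sys}
u_t=-i(A+n)u,\qquad n_t=-v_x,\qquad v_t=-(n+|u|^2)_x .
\end{equation}
The triple $(u,n,v)$ is continuous in ${\cal H}^s:=H^s\times H^{s-1}\times H^{s-1}$, and by (\ref{sys}) each
component is in $C^1([0,T],H^{s-2})$. Finally, $e^{itA}u$ belongs to $C^0([0,T],H^s)\cap C^1([0,T],H^{-s})$,
because $nu$ is continuous in $H^{s-1}\subset H^{-s}$. Hence $\frac d{dt}\|u\|^2=2\la-inu,u\ra=0$, that is
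\begin{equation}\label{mass}
\|u(t)\|=\|u_0\| .
\end{equation}

\section{A resolvent estimate}
In this section and the next one, $K\ge1$ is fixed and constants $C,C_j$ depend only on $s$ and $K$. For
$u\in H^s$ and real $n\in H^{s-1}$ put $L:=\kappa^2+A+n$ and
$$ q_n(f):=\|f_x\|^2+\kappa^2\|u-f\|^2+\la n,|f|^2\ra,\qquad f\in H^1 . $$

\begin{lemma}\label{L1}
There is $\kappa_0=\kappa_0(s,K)\ge1$ with the following property. If $\kappa\ge\kappa_0$ and
$\|n\|_{s-1,\kappa}\le K$, then
\begin{equation}\label{w}
Lw=\kappa^2u
\end{equation}
has a unique solution $w\in H^{s+1}$, which depends continuously on $(u,n)\in H^s\times H^{s-1}$. It satisfies
$$ \|w\|_{1,\kappa}\le2\kappa\|u\|,\qquad q_n(w)=\min_{f\in H^1}q_n(f)=\kappa^2\la u,u-w\ra . $$
\end{lemma}
{\bf Proof:} For $s\le\sigma\le s+1$ and large $\kappa$, (\ref{mon}) and (\ref{prod}) give
$$ \|nf\|_{\sigma-2,\kappa}\le\kappa^{\sigma-s-1}\|nf\|_{s-1,\kappa}
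\le cK\kappa^{-s-\frac12}\|f\|_{\sigma,\kappa}\le\frac12\|f\|_{\sigma,\kappa}. $$
The operator $\kappa^2+A$ maps $H^\sigma$ onto $H^{\sigma-2}$, isometrically for these norms. With
$\sigma=s+1$ a Neumann series therefore gives existence, uniqueness and continuity. With $\sigma=1$ we get
$\la Lf,f\ra\ge\frac12\|f\|_{1,\kappa}^2$. In particular
$\frac12\|w\|_{1,\kappa}^2\le\kappa^2\la u,w\ra\le\kappa\|u\|\,\|w\|_{1,\kappa}$. The last assertion follows by
completing the square:
$$ q_n(f)=\la Lf,f\ra-2\kappa^2\la u,f\ra+\kappa^2\|u\|^2=\la L(f-w),f-w\ra+\kappa^2\la u,u-w\ra .
\quad\Box $$

For $n=0$ the minimizer is $Ru$, where $R:=\kappa^2(\kappa^2+A)^{-1}$. Since $\kappa^2(1-R)=AR$, the minimum is
\begin{equation}\label{free}
q_0(Ru)=\la Ru_x,u_x\ra .
\end{equation}

The next lemma controls the potential term. We set $\theta:=\frac43(1-s)$; all that will matter is that
$\theta<2(1-s)$.

\begin{lemma}\label{L2}
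If $\|f\|_{1,\kappa}\le2\kappa K$ and $h\in H^{s-1}$, then
$$ |\la h,|f|^2\ra|\le\frac12\|f_x\|^2+C\|h\|_{s-1,\kappa}^{4/3}\,\kappa^\theta . $$
\end{lemma}
{\bf Proof:} We have $\|f\|\le2K$, hence $\|f\|_{L^\infty}^2\le\|f\|\,\|f_x\|\le2K\|f_x\|$. By (\ref{mon}) and
the product rule,
$$ |\la h,|f|^2\ra|\le\|h\|_{-1,\kappa}\big\||f|^2\big\|_{1,\kappa}
\le\kappa^{-s}\|h\|_{s-1,\kappa}\cdot2\|f\|_{L^\infty}\|f\|_{1,\kappa}
\le C\kappa^{1-s}\|h\|_{s-1,\kappa}\|f_x\|^{1/2}. $$
Now apply Young's inequality with the exponents $4/3$ and $4$. $\Box$

\section{Estimates for the modified energy}
With $w$ from (\ref{w}) we define the modified energy and its quadratic part by
\begin{align*}
E_\kappa&:=q_n(w)+\frac12\la Rn,n\ra+\frac12\la Rv,v\ra ,\\
S_\kappa&:=q_0(Ru)+\frac12\la Rn,n\ra+\frac12\la Rv,v\ra .
\end{align*}
By (\ref{free}),
\begin{equation}\label{S}
S_\kappa=\int\frac{\kappa^2}{\kappa^2+\xi^2}
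\Big(\xi^2|\widehat u|^2+\frac12|\widehat n|^2+\frac12|\widehat v|^2\Big)\,d\xi .
\end{equation}

\begin{prop}\label{P3}
Let $(u,n,v)\in C^0([0,T],{\cal H}^s)$ solve (\ref{sys}) and let $\kappa\ge\kappa_0$. Assume that
$\|u_0\|$, $\|n(t)\|_{s-1,\kappa}$ and $\|v(t)\|_{s-1,\kappa}$ are at most $K$ for $0\le t\le T$. Then, with
$g:=(\kappa^2+A)^{-1}v_x$,
\begin{equation}\label{id}
\frac d{dt}E_\kappa=\big\la g\,,\ 2|w_x|^2+\kappa^2|u-w|^2+2n|w|^2\big\ra .
\end{equation}
Moreover there are constants $C_1,C_2$ such that $C_1T\le\kappa^{s-\frac12}$ implies
\begin{equation}\label{est}
S_\kappa(t)\le6S_\kappa(0)+C_2\kappa^\theta\qquad\mbox{for }0\le t\le T .
\end{equation}
\end{prop}
{\bf Proof:} {\bf Step 1: the identity.} By Lemma \ref{L1}, $w$ is continuous in $t$ with values in the algebra
$H^{s+1}$. Since $s+1>2-s$, this space can be paired with $H^{s-2}$, in which $u,n,v$ are continuously
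differentiable. No regularization is therefore needed in what follows.

Let a tilde denote the value at a second time $\tilde t$. Pairing (\ref{w}) at each of the two times with $w$
at the other one, and subtracting, we get
$\kappa^2\la\tilde u,w\ra-\kappa^2\la u,\tilde w\ra=\la\tilde n-n,\bar w\tilde w\ra$. Equivalently,
$$ \kappa^2\la\tilde u,\tilde w\ra-\kappa^2\la u,w\ra
=\kappa^2\la\tilde u-u,\tilde w+w\ra-\la\tilde n-n,\bar w\tilde w\ra . $$
Dividing by $\tilde t-t$ and letting $\tilde t\to t$ gives
$$ \frac d{dt}\,\kappa^2\la u,w\ra=2\kappa^2\la u_t,w\ra-\la n_t,|w|^2\ra . $$
The first term on the right vanishes, because $n$ is real:
$$ \la u_t,w\ra=\la-iu,(A+n)w\ra=\kappa^2\la-iu,u-w\ra=\kappa^2\la iu,w\ra=\la iLw,w\ra=0 . $$
As $q_n(w)=\kappa^2\|u\|^2-\kappa^2\la u,w\ra$ and the mass is conserved, we obtain
$$ \frac d{dt}q_n(w)=\la n_t,|w|^2\ra=-\la v_x,|w|^2\ra=-\la g,(\kappa^2+A)|w|^2\ra . $$
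Next, $Rn$ and $Rv$ are continuous in $H^{s+1}$, and (\ref{sys}) yields
$$ \frac12\frac d{dt}\big(\la Rn,n\ra+\la Rv,v\ra\big)=-\la v_x,Rn\ra+\la n+|u|^2,Rv_x\ra
=\kappa^2\la g,|u|^2\ra . $$
Adding these, we have
$$ \frac d{dt}E_\kappa=\big\la g\,,\ \kappa^2|u|^2-\kappa^2|w|^2+(|w|^2)_{xx}\big\ra . $$
By (\ref{w}), $w_{xx}=nw+\kappa^2(w-u)$. Hence, in $H^{s-1}$,
$$ (|w|^2)_{xx}=2|w_x|^2+2n|w|^2+2\kappa^2|w|^2-2\kappa^2{\rm Re}(u\bar w), $$
and (\ref{id}) follows.

{\bf Step 2: comparison of $E_\kappa$ and $S_\kappa$.} By Lemma \ref{L1} and (\ref{mass}), both $f=w$ and $f=Ru$
satisfy the hypothesis of Lemma \ref{L2}. Thus for both of them
$|q_n(f)-q_0(f)|\le\frac12q_0(f)+C_0\kappa^\theta$, with some $C_0\ge1$. As $w$ minimizes $q_n$,
$$ \frac12q_0(w)-C_0\kappa^\theta\le q_n(w)\le q_n(Ru)\le\frac32q_0(Ru)+C_0\kappa^\theta , $$
and as $Ru$ minimizes $q_0$, we also have $q_0(Ru)\le q_0(w)$. So $F:=E_\kappa+2C_0\kappa^\theta$ satisfies
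\begin{equation}\label{F}
\frac12q_0(w)+\kappa^\theta\le F,\qquad \frac12S_\kappa\le F\le\frac32S_\kappa+3C_0\kappa^\theta .
\end{equation}

{\bf Step 3: Gronwall's lemma.} Since $\|g\|_{s,\kappa}\le\|v\|_{s-1,\kappa}\le K$, (\ref{prod}) shows
$$ \|g\|_{L^\infty}+\|gn\|_{s-1,\kappa}\le C\kappa^{\frac12-s}. $$
We insert this into (\ref{id}), use Lemma \ref{L2} with $h=\kappa^{s-\frac12}gn$ and $f=w$, and then (\ref{F}):
$$ |F'|\le2\|g\|_{L^\infty}\,q_0(w)+2|\la gn,|w|^2\ra|\le C\kappa^{\frac12-s}\big(q_0(w)+\kappa^\theta\big)
\le\frac12C_1\kappa^{\frac12-s}F . $$
If $C_1T\le\kappa^{s-\frac12}$, it follows that $F(t)\le e^{1/2}F(0)\le2F(0)$ on $[0,T]$. By (\ref{F}) this gives
(\ref{est}) with $C_2=12C_0$. $\Box$

\section{The global existence result}
\begin{theorem}\label{T}
Let $1/2<s<1$ and $1/2<b\le1$. Let $u_0\in H^s(\R)$, and let $n_0,n_1$ be real with
$n_0,A^{-1/2}n_1\in H^{s-1}(\R)$. Then on every interval $[0,T]$ the problem (\ref{1})--(\ref{3}) has exactly one
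solution with
$$ (u,n,A^{-1/2}n_t)\in X^{s,\frac12}[0,T]\times\widetilde X^{s-1,b}[0,T]\times\widetilde X^{s-1,b}[0,T]. $$
This triple belongs to $C^0([0,T],H^s\times H^{s-1}\times H^{s-1})$, and for all $t\ge0$
\begin{equation}\label{growth}
\|u(t)\|_{H^s}+\|n(t)\|_{H^{s-1}}+\|A^{-1/2}n_t(t)\|_{H^{s-1}}\le C(1+t)^{\frac{2(1-s)}{2s-1}},
\end{equation}
where $C$ depends only on $s$ and on the norms of the data.
\end{theorem}
{\bf Proof:} Uniqueness follows from parts (c) and (b) of Proposition \ref{P1}. By parts (a) and (b) and by
(\ref{wave}), local solutions on overlapping intervals fit together to a solution
$(u,n,v)\in C^0([0,T^*),{\cal H}^s)$ of (\ref{sys}), where either $T^*=\infty$ or the ${\cal H}^s$-norm is
unbounded on $[0,T^*)$. For $T<T^*$ a smooth partition of unity in $t$ shows $u\in X^{s,\frac12}[0,T]$, and
(\ref{wave}) gives the required regularity of $n$. It therefore suffices to prove (\ref{growth}) at an arbitrary
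time $T<T^*$, for then $T^*=\infty$.

For $N\ge1$ let
$$ Z_N(t)^2:=\|u_x(t)\|_{s-1,N}^2+\|n(t)\|_{s-1,N}^2+\|v(t)\|_{s-1,N}^2 . $$
This is continuous in $t$ and nonincreasing in $N$. There is $a=a(s)\ge1$ such that
\begin{equation}\label{equiv}
a^{-1}Z_N^2\le\int_N^\infty\kappa^{2s-3}S_\kappa\,d\kappa\le aZ_N^2 .
\end{equation}
Indeed, put $\mu^2=N^2+\xi^2$. For $\kappa\ge N$ the numbers $\kappa^2+\xi^2$ and $\kappa^2+\mu^2$ agree up to a
factor 2, and so do the two expressions
$$ \int_N^\infty\frac{\kappa^{2s-1}}{\kappa^2+\xi^2}\,d\kappa\qquad\mbox{and}\qquad
\mu^{2s-2}\int_{N/\mu}^\infty\frac{r^{2s-1}}{1+r^2}\,dr . $$
Since $0<N/\mu\le1$ and $0<s<1$, the last integral lies between two positive constants. Now (\ref{equiv}) follows
from (\ref{S}).

Choose $\rho\ge1$ with $\|u_0\|_{H^s}^2+\|n_0\|_{H^{s-1}}^2+\|A^{-1/2}n_1\|_{H^{s-1}}^2\le\rho^2$. Then
$\|u_0\|\le\rho$ and $Z_N(0)\le\rho$. Set $K:=3a\rho$; this fixes $\kappa_0$, $C_1$ and $C_2$. Because $s>1/2$ and
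$2s-3+\theta<-1$, there is $N_0=N_0(s,\rho)\ge\kappa_0$ with
$$ N_0^{s-\frac12}\ge C_1,\qquad aC_2\int_{N_0}^\infty\kappa^{2s-3+\theta}\,d\kappa\le1 . $$
We take
$$ N:=N_0(1+T)^{\frac2{2s-1}},\qquad\mbox{so that}\quad C_1T\le\kappa^{s-\frac12}\quad\mbox{for all }\kappa\ge N . $$
Suppose that $Z_N\le K$ on $[0,t]$ for some $t\le T$. Then Proposition \ref{P3} applies on $[0,t]$ for every
$\kappa\ge N$. Multiplying (\ref{est}) by $\kappa^{2s-3}$, integrating over $\kappa\ge N$ and using (\ref{equiv}),
we find
$$ Z_N(t)^2\le6a^2Z_N(0)^2+1\le7a^2\rho^2<K^2 . $$
As $Z_N(0)<K$ and $Z_N$ is continuous, $Z_N$ cannot reach the value $K$ on $[0,T]$. Finally,
$(1+\xi^2)^{s-1}\le N^{2(1-s)}(N^2+\xi^2)^{s-1}$ and (\ref{mass}) give
$$ \|u(T)\|_{H^s}^2+\|n(T)\|_{H^{s-1}}^2+\|v(T)\|_{H^{s-1}}^2=\|u(T)\|_{H^{s-1}}^2+Z_1(T)^2
\le\rho^2+K^2N^{2(1-s)} . $$
By the choice of $N$ this is (\ref{growth}). $\Box$

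\medskip\noindent
{\bf Remark:} For $5/6<s<1$ we have $2s-1>6s-5>0$, so the exponent in (\ref{growth}) is smaller than
$\frac{2(1-s)}{6s-5}$. Theorem \ref{T} thus contains the main theorem of \cite{P2} in full.

\begin{thebibliography}{CKSTT}
\bibitem[CHT]{CHT} J. Colliander, J. Holmer and N. Tzirakis: {\sl Low regularity global well-posedness for the
Zakharov and Klein-Gordon-Schr\"odinger systems}. Trans. Amer. Math. Soc. 360 (2008), 4619--4638
\bibitem[CKSTT]{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao: {\sl Almost conservation laws
and global rough solutions to a nonlinear Schr\"odinger equation}. Math. Res. Lett. 9 (2002), 659--682
\bibitem[FPZ]{FPZ} D. Fang, H. Pecher and S. Zhong: {\sl Low regularity global well-posedness for the
two-dimensional Zakharov system}. Analysis (Munich) 29 (2009); arXiv:0807.3400
\bibitem[GTV]{GTV} J. Ginibre, Y. Tsutsumi and G. Velo: {\sl On the Cauchy problem for the Zakharov system}.
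J. Funct. Anal. 151 (1997), 384--436
\bibitem[H]{H} J. Holmer: {\sl Local ill-posedness of the 1D Zakharov system}. Electron. J. Differential Equations
2007, no. 24; arXiv:math/0602153
\bibitem[KVZ]{KVZ} R. Killip, M. Visan and X. Zhang: {\sl Low regularity conservation laws for integrable PDE}.
Geom. Funct. Anal. 28 (2018), 1062--1090
\bibitem[K]{K} N. Kishimoto: {\sl Resonant decomposition and the I-method for the two-dimensional Zakharov system}.
Discrete Contin. Dyn. Syst. 33 (2013); arXiv:1203.6376
\bibitem[KT]{KT} H. Koch and D. Tataru: {\sl Conserved energies for the cubic nonlinear Schr\"odinger equation in
one dimension}. Duke Math. J. 167 (2018), 3207--3313
\bibitem[M]{M} J.-J. Moreau: {\sl Proximit\'e et dualit\'e dans un espace hilbertien}. Bull. Soc. Math. France 93
(1965), 273--299
\bibitem[P1]{P1} H. Pecher: {\sl Global well-posedness below energy space for the 1-dimensional Zakharov system}.
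Int. Math. Res. Not. 2001, no. 19, 1027--1056
\bibitem[P2]{P2} H. Pecher: {\sl Global solutions with infinite energy for the one-dimensional Zakharov system}.
Electron. J. Differential Equations 2005, no. 41, 1--18; arXiv:math/0409204
\bibitem[W]{W} J. Wang: {\sl Almost sharp global well-posedness and low-regularity blow-up for the two-dimensional
periodic Zakharov system}. Preprint (2026), arXiv:2611.11048
\bibitem[Z]{Z} V. E. Zakharov: {\sl Collapse of Langmuir waves}. Soviet Phys. JETP 35 (1972), 908--914
\end{thebibliography}
\end{document}
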